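\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb,fullpage}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\Sn}{{\Sigma_n}}
\newcommand{\MU}{\mathrm{MU}}
\newcommand{\MB}{\mathrm{MB}}
\newcommand{\orb}{\mathrm{orb}}
\newcommand{\mmod}{/\!\!/}
\newcommand{\acted}{\circlearrowleft}
\newcommand{\ps}[1]{[\![#1]\!]}

\title{Orbifold genera, marked orbits and product formulas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Ganter's $p$-typical
Dijkgraaf-Moore-Verlinde-Verlinde formula for an $H_\infty$-map from a Thom
spectrum into Morava $E$-theory. Splitting off the orbit of one marked point
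gives a Newton identity between symmetric powers and Hecke operators, and the
Pontrjagin-Thom collapse turns this identity into the formula. We also show by
a covering space argument that the genus depends only on the orbifold. Neither
proof uses equivariant cobordism spectra or $K(h)$-local duality.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Our purpose is to derive the product formula of \cite{Ganter} directly from the
definitions of its two sides.

\subsection{Product formulas}
Dijkgraaf, Moore, Verlinde and Verlinde \cite{DMVV} found that the orbifold
elliptic genera of all symmetric powers of a manifold are determined by its own
elliptic genus. Extending a definition of Ando and French \cite{AF}, Ganter
attached an orbifold genus $\phi_\orb$ to each orientation $\phi$ of the Morava
$E$-theory $E_h$ at a prime $p$. She proved that if $\phi$ preserves power
operations, then the generating function of the genera
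$\phi_\orb(M^n\mmod\Sn)$ is the exponential of a series of Hecke operators
applied to $\phi(M)$.

\subsection{Earlier proofs}
The formula has a topological half, which identifies the equivariant genus of
$M^n$ with a power operation, and a combinatorial half, which is an exponential
relation between operations in $E_h$.

In \cite{Ganter}, the topological half goes through the equivariant spectra
$\MU_G$, their universal property and their power operations. The combinatorial
half classifies the conjugacy classes of commuting tuples in $\Sn$, determines
their centralizers, and compares the result with a multinomial expansion.
Bantay's exponential identity for finitely generated groups
\cite[Section 4]{Bantay} also rests on the sizes of these conjugacy classes;
for orbifold Euler characteristics, see \cite{Tamanoi}. Recently Mehrle, Rose
and Stapleton \cite{MRS} recovered Ganter's relation from a universal one, using
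a monad on a category of partition functors and transfers along surjections of
groups. Their theory also accounts for the denominators, which we do not
attempt here.

The notation $\phi_\orb(M^n\mmod\Sn)$ presupposes that the genus does not depend
on the presentation of the orbifold. In \cite[Section 8]{Ganter} this is deduced
from Strickland's $K(h)$-local duality \cite{Strickland}, after extending that
duality to all finite $G$-spectra. Later work on orbifolds in this setting
includes Cheng's Poincar\'e duality \cite{Cheng} and Yan's Riemann-Roch formula
\cite{Yan}, which computes $K(h)$-local push-forwards from fixed point data.

\subsection{The model of $K$-theory}
In $K$-theory, symmetric powers and Adams operations satisfy Newton's identity
$$
  n\sigma_n=\sum_{m=1}^n\psi_m\,\sigma_{n-m}.
$$
One can see this by writing $\sigma_n$ as an average over permutations and
removing from each permutation the cycle that contains $1$. A permutation is an
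action of $\ZZ$, and we shall do the same for actions of $\ZZ_p^h$.

This way of counting is classical. It gives the recursions of Hall
\cite[Theorem 5.2]{Hall} and Dey \cite{Dey} for the number of subgroups of given
index, whose exponential form is due to Wohlfahrt \cite{Wohlfahrt}. The
connection between these formulas and symmetric products of orbifolds appears,
for instance, in \cite{Ohmoto}. We use the recursion with characters of power
operations as weights.

\subsection{Statement of results}
The definitions are recalled in Sections \ref{HKR-Sec} and \ref{power-Sec}. The
main theorem is the following (cf.\ Section \ref{DMVV-Sec}).

\begin{Thm}[{\cite[Theorems 1.5 and 9.2]{Ganter}}]\label{main-Thm}
Let $\phi\colon\MB\to E_h$ be an $H_\infty$-map from a Thom spectrum, and let
$M$ be a closed manifold with a $B$-structure on its stable normal bundle. Then
$$
  \sum_{n\geq0}\phi_\orb(M^n\mmod\Sn)\,t^n
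  =\exp\Big[\sum_{k\geq0}T_{p^k}(\phi(M))\,t^{p^k}\Big].
$$
\end{Thm}

The proof consists of one bijection and one chain of equalities. The bijection
replaces the classification of conjugacy classes, the computation of
centralizers and the expansion of the exponential; no exponential formula is
quoted. The chain of equalities replaces the theory of $\MU_G$, and it treats
all Thom spectra at once.

The second theorem justifies the notation on the left-hand side
(cf.\ Section \ref{invariance-Sec}).

\begin{Thm}[{\cite[Theorems 1.4 and 8.1]{Ganter}}]\label{invariance-Thm}
Let $\phi\colon\MB\to E_h$ be a map of ring spectra, and let the finite groups
$G$ and $H$ act on closed manifolds $M$ and $N$. If $M\mmod G$ and $N\mmod H$
are isomorphic as orbifolds with $B$-structure (for $\MU$, for instance, as
tangentially almost complex orbifolds), then
$$
  \phi_\orb(M\acted G)=\phi_\orb(N\acted H).
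$$
\end{Thm}

Here duality is replaced by counting the sheets of a covering. The two proofs
are independent of each other. The integrality of $\phi_\orb$
\cite[Proposition 1.3]{Ganter} is a separate result, which we neither use nor
reprove.

\section{Characters and orbifold genera}\label{HKR-Sec}
Throughout, $E=E_h$ and $\Lambda=\ZZ_p^h$, and $G$ and $H$ are finite groups. We
write $X_{hG}$ for the Borel construction and $E_G^*(X)$ for $E^*(X_{hG})$.

\subsection{Hopkins-Kuhn-Ravenel characters}
Put $A_r=\Lambda/p^r\Lambda$. Let $S$ be the multiplicative subset of
$E^*(BA_r)$ generated by the Euler classes of the non-trivial homomorphisms
$A_r\to U(1)$, and set
$$
  L_r=S^{-1}E^*(BA_r),\qquad L=\varinjlim L_r.
$$
The commutative ring $L_r$ contains $\QQ\otimes E^*$ as its ring of
$\operatorname{Aut}(A_r)$-invariants \cite[Section 6]{HKR}. In particular it is a
$\QQ$-algebra. This is all we need from character theory.

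An $h$-tuple of commuting elements of $p$-power order in $G$ is the same as a
homomorphism $\alpha\colon\Lambda\to G$, and it factors through $A_r$ for large
$r$. For $\chi\in E^*(BG)$, the character value $\chi(\alpha)$ is the image in
$L$ of the pullback of $\chi$ to $BA_r$.\footnote{The ring called $D$ in
\cite{Ganter} is a subring of $L$.} The map $\chi\mapsto\chi(\alpha)$ is a ring
homomorphism, natural in $G$ and unchanged by conjugating $\alpha$. We write
$$
  \langle\chi\rangle_G=\frac1{|G|}\sum_{\alpha\colon\Lambda\to G}\chi(\alpha).
$$
This average lies in $\QQ\otimes E^*$, since $\operatorname{Aut}(A_r)$ permutes
its terms.

\subsection{The orbifold genus}\label{genus-Sec}
Let $W$ be a closed $G$-manifold of dimension $w$. By an \emph{orientation} of
$W$ we mean a Thom class $U\in E_G^{-w}(W^{-TW})$. Together with the equivariant
Pontrjagin-Thom collapse $c_W\colon S^0\to W^{-TW}$, it defines the
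$E^*(BG)$-linear push-forward
$$
  \int_W\colon E_G^*(W)\longrightarrow E^{*-w}(BG),\qquad y\longmapsto c_W^*(yU).
$$
Let $\MB$ be the Thom spectrum of $B\to\mathrm{BO}$. A $B$-structure on
$W\mmod G$ means a $B$-structure on the Borel construction of the stable normal
bundle. A map of ring spectra $\phi\colon\MB\to E$ turns such a structure into
an orientation.

\begin{Def}
The equivariant genus and the orbifold genus of $W$ are
$$
  \phi_G(W)=\int_W1,\qquad \phi_\orb(W\acted G)=\langle\phi_G(W)\rangle_G.
$$
\end{Def}

For $\MU$ this is \cite[Definition 1.1]{Ganter}: the three maps composed there
are the collapse, the passage to the Borel construction, and $\phi$. In Theorem
\ref{main-Thm}, the symbol $\phi_\orb(M^n\mmod\Sn)$ stands for
$\phi_\orb(M^n\acted\Sn)$.

\section{Power operations}\label{power-Sec}
This section recalls the definitions that enter the right-hand side of the
formula and fixes the orientation of $M^n$.

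\subsection{$H_\infty$-ring spectra and Thom spectra}
Write $D_nX=(X^{\wedge n})_{h\Sn}$. If $R$ is an $H_\infty$-ring spectrum, the
$n$-th power of a class $x\colon X\to R$ is the composite
$$
  P_n(x)\colon D_nX\xrightarrow{D_nx}D_nR\longrightarrow R.
$$
These operations are natural in $X$ and commute with $H_\infty$-maps. The axioms
\cite[I.3, VIII.1]{BMMS} give $P_0(x)=1$, $P_1(x)=x$ and
\begin{equation}\label{restriction-Eqn}
  P_{a+b}(x)|_{\Sigma_a\times\Sigma_b}=P_a(x)\wedge P_b(x).
\end{equation}

Let $B\to\mathrm{BO}$ be an infinite loop map, as it is for $\MU$,
$\mathrm{MSp}$, $\mathrm{MSpin}$, $\MU\langle k\rangle$ and
$\mathrm{MO}\langle k\rangle$. A virtual bundle $\xi$ of rank zero over $X$ with
a $B$-structure has a Thom class $u_\xi\colon X^\xi\to\MB$. The bundle
$\xi_n=(\xi^{\times n})_{h\Sn}$ inherits a $B$-structure, its Thom spectrum is
$D_n(X^\xi)$, and
\begin{equation}\label{Thom-Eqn}
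  u_{\xi_n}=P_n(u_\xi).
\end{equation}
For the universal bundle this equation is the definition of the
$H_\infty$-structure on $\MB$ \cite[Chapter IX]{LMS}, and the general case
follows by naturality. We use nothing else about this structure.

\subsection{Degrees and orientations}\label{degree-Sec}
Let $d$ be even; for odd $d$ see Remark \ref{odd-Rem}. The spectrum $D_nS^d$ is
the Thom spectrum over $B\Sn$ of the permutation representation
$V_n=(\RR^d)^n=(\CC^{d/2})^n$. Both sides of the product formula are defined by
means of Thom classes $\theta_n\in E^{dn}(D_nS^d)$ for these representations.
For $\MU$ one takes the Thom classes given by $\phi$, as in
\cite[Section 4.3]{Ganter}. We allow any Thom classes that restrict to the
standard generator on a fibre and satisfy\footnote{Some choice is needed for
general $B$, because $V_n$ need not have a $B$-structure. Every complex
orientation of $E$ provides one. So does a unit $u\in\pi_2E$, by
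$\theta_n=u^{-dn/2}P_n(u^{d/2})$; this choice amounts to moving $\phi(M)$ into
degree zero.}
\begin{equation}\label{theta-Eqn}
  \theta_{a+b}|_{\Sigma_a\times\Sigma_b}=\theta_a\wedge\theta_b.
\end{equation}
For $x\in\pi_dE$, the Thom isomorphism defines $\bar P_n(x)\in E^{-dn}(B\Sn)$ by
$$
  P_n(x)=\theta_n\,\bar P_n(x).
$$

Let $M$ be a closed $d$-manifold with a $B$-structure on $\nu=\RR^d-TM$. Since
$\nu^{\times n}=V_n-T(M^n)$, the equation
\begin{equation}\label{orientation-Eqn}
  \theta_n\,U_n=\phi\circ u_{\nu_n}
\end{equation}
determines an orientation $U_n$ of the $\Sn$-manifold $M^n$, and this is the
orientation used to form $\phi_\Sn(M^n)$. If $\theta_n$ comes from a
$B$-structure on $V_n$, as it does for $\MU$, then by multiplicativity of Thom
classes $U_n$ is the orientation given by the product $B$-structure on
$M^n\mmod\Sn$.

\subsection{Symmetric powers and Hecke operators}
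Fix $x\in\pi_dE$. Numbering the elements of a finite $\Lambda$-set $Y$ gives a
homomorphism $\alpha\colon\Lambda\to\Sn$, well defined up to conjugation.
Following Ando \cite{Ando}, put
$$
  \psi_Y(x)=\bar P_n(x)(\alpha)\in L.
$$
By (\ref{restriction-Eqn}) and (\ref{theta-Eqn}), the class $\bar P_{a+b}(x)$
restricts to $\bar P_a(x)\times\bar P_b(x)$ on $\Sigma_a\times\Sigma_b$. Taking
characters, we obtain
\begin{equation}\label{psi-Eqn}
  \psi_{Y\sqcup Z}(x)=\psi_Y(x)\,\psi_Z(x),\qquad\psi_\emptyset(x)=1.
\end{equation}

\begin{Def}[{cf.\ \cite[Section 6.5]{Ganter}}]
The symmetric powers and the Hecke operators are
$$
  \sigma_n(x)=\langle\bar P_n(x)\rangle_\Sn,\qquad
  T_{p^k}(x)=\frac1{p^k}\sum_{[\Lambda:K]=p^k}\psi_{\Lambda/K}(x).
$$
\end{Def}

Since $\Lambda$ is abelian, the second sum has one term for each isomorphism
class of transitive $\Lambda$-sets of order $p^k$. Note that the index of a
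subgroup of $\Lambda$, if finite, is a power of $p$.

\section{The DMVV formula}\label{DMVV-Sec}

\subsection{The orbit of a marked point}
We begin with the relation between the operations.

\begin{Prop}\label{Newton-Prop}
For $n\geq1$ we have
\begin{equation}\label{Newton-Eqn}
  n\,\sigma_n(x)=\sum_{p^k\leq n}p^k\,T_{p^k}(x)\,\sigma_{n-p^k}(x).
\end{equation}
Consequently,
$$
  \sum_{n\geq0}\sigma_n(x)\,t^n=\exp\Big[\sum_{k\geq0}T_{p^k}(x)\,t^{p^k}\Big].
$$
\end{Prop}

\begin{proof}
We omit $x$ from the notation. By definition, $n!\,\sigma_n$ is the sum of the
values of $\psi$ over all actions of $\Lambda$ on $\{1,\dots,n\}$. To give such
an action is to give
\begin{enumerate}
\renewcommand{\labelenumi}{(\alph{enumi})}
\item a subgroup $K\subseteq\Lambda$ of some index $m\leq n$ (the stabilizer
  of $1$),
\item an injection $\Lambda/K\to\{1,\dots,n\}$ sending the zero coset to $1$
  (the orbit map), and
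\item an action of $\Lambda$ on the $n-m$ points outside its image.
\end{enumerate}
For each $K$ there are $(n-1)!/(n-m)!$ choices in (b). For each of them, the sum
of $\psi$ over the choices in (c) is $\psi_{\Lambda/K}\cdot(n-m)!\,\sigma_{n-m}$
by (\ref{psi-Eqn}). Hence
$$
  n!\,\sigma_n
  =(n-1)!\sum_{[\Lambda:K]\leq n}\psi_{\Lambda/K}\,\sigma_{n-[\Lambda:K]},
$$
which is (\ref{Newton-Eqn}). For the series $f=\sum\sigma_nt^n$ and
$g=\sum T_{p^k}t^{p^k}$ in $L\ps t$, this says that $f'=g'f$. So $fe^{-g}$ has
derivative zero and constant term one. As $L$ is a $\QQ$-algebra, $f=e^g$.
\end{proof}

\subsection{The formula for $\phi_\orb$}
The remaining step is the geometric description of power operations in
cobordism, which goes back to tom Dieck \cite{tomDieck:power}.

\begin{proof}[Proof of Theorem \ref{main-Thm}]
Let $c\colon S^d\to M^\nu$ be the collapse map of an embedding of $M$ in
Euclidean space, so that $x=\phi(M)$ is the class $c^*(\phi\circ u_\nu)$. The
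$n$-th Cartesian power of this embedding and of its tubular neighbourhood is
$\Sn$-equivariant, and its collapse map is $c^{\wedge n}$. In other words,
$S^{V_n}\wedge c_{M^n}=c^{\wedge n}$. Passing to Borel constructions, we find
\begin{align*}
  \theta_n\,\phi_\Sn(M^n)
   &=(D_nc)^*(\theta_n\,U_n)\\
   &=(D_nc)^*(\phi\circ P_n(u_\nu))
      &&\text{by (\ref{orientation-Eqn}) and (\ref{Thom-Eqn}),}\\
   &=(D_nc)^*P_n(\phi\circ u_\nu)
      &&\text{since $\phi$ is an $H_\infty$-map,}\\
   &=P_n(x)
      &&\text{by naturality.}
\end{align*}
Thus $\phi_\Sn(M^n)=\bar P_n(x)$. Averaging gives
$\phi_\orb(M^n\mmod\Sn)=\sigma_n(x)$, and Proposition \ref{Newton-Prop}
completes the proof.
\end{proof}

\begin{Rem}\label{odd-Rem}
If $d$ is odd, a transposition reverses the orientations of $V_n$ and of $M^n$.
The equivariant genus then exists only as the class
$(D_nc)^*(\phi\circ u_{\nu_n})\in E^0(D_nS^d)$, and the same computation
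identifies it with $P_n(x)$. Since $x\in\pi_dE=0$, these classes vanish for
$n\geq1$, and both sides of the formula are $1$.
\end{Rem}

\begin{Rem}
Proposition \ref{Newton-Prop} uses only (\ref{psi-Eqn}). It therefore holds for
$x\in E^0(X)$ and any space $X$: restrict $P_n(x)$ to $B\Sn\times X$ and take
characters with values in $\varinjlim S^{-1}E^*(BA_r\times X)$. This is the
identity of cohomology operations in \cite[Proposition 9.1]{Ganter}.
\end{Rem}

\section{Independence of the presentation}\label{invariance-Sec}
In this section we prove Theorem \ref{invariance-Thm}. Only orientations in the
sense of Section \ref{genus-Sec} play a role.

\subsection{Reduction to free quotients}
The theorem is a consequence of the following character formula.

\begin{Prop}\label{free-Prop}
Let $W$ be a closed $(G\times H)$-manifold on which $H$ acts freely. Let the
$G$-manifold $M=W/H$ be oriented, and give $W$ the pulled back orientation. Then
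for every $\alpha\colon\Lambda\to G$,
$$
  \sum_{\gamma\colon\Lambda\to H}\phi_{G\times H}(W)(\alpha,\gamma)
  =|H|\cdot\phi_G(M)(\alpha).
$$
\end{Prop}

\begin{proof}[Proof of Theorem \ref{invariance-Thm}]
Let $W$ be the fibre product of $M$ and $N$ over the orbifold
$M\mmod G\cong N\mmod H$, that is, the bibundle of the isomorphism
(cf.\ \cite[Section 3]{Lerman}). It is a closed $(G\times H)$-manifold on which
$G$ and $H$ each act freely, with $W/H=M$ and $W/G=N$. Since the isomorphism
respects $B$-structures, $M$ and $N$ induce the same orientation of $W$. Summing
the formula of Proposition \ref{free-Prop} over $\alpha$ and dividing by
$|G||H|$, we obtain
$$
  \phi_\orb(W\acted G\times H)=\phi_\orb(M\acted G).
$$
By symmetry, the left-hand side also equals $\phi_\orb(N\acted H)$.
\end{proof}

\subsection{Fixed points and transfers}
Let $A=A_r$. We recall the localization theorem of Atiyah and Segal \cite{AS}
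and tom Dieck \cite{tomDieck:local} in the form that we need.

\begin{Lem}\label{local-Lem}
For a closed $A$-manifold $Z$, the restriction map
$S^{-1}E_A^*(Z)\to S^{-1}E_A^*(Z^A)$ is an isomorphism.
\end{Lem}

\begin{proof}
The space $Z$ is obtained from $Z^A$ by attaching finitely many cells
$A/A'\times D^i$ with $A'\neq A$. The relative cohomology of such a cell is a
shift of $E^*(BA')$. It is annihilated by the Euler class of any non-trivial
character of $A/A'$, and this class belongs to $S$. Since localization is exact,
the claim follows by induction over the cells.
\end{proof}

\begin{proof}[Proof of Proposition \ref{free-Prop}]
Choose $r$ so that every homomorphism $\Lambda\to G\times H$ factors through
$A=A_r$. Let $A$ act on $M$ through $\alpha$, and write $W_\gamma$ for $W$ with
$A$ acting through $(\alpha,\gamma)$. Then
$$
  q\colon Y=\coprod_\gamma W_\gamma\longrightarrow M
$$
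is an $A$-equivariant finite covering, and $Y$ has the pulled back orientation.
The left-hand side of the proposition is the image in $L$ of
$$
  \int_Y1=\int_Mq_!(1),
$$
where $q_!$ is the transfer. It is therefore enough to show that $q_!(1)=|H|$ in
$S^{-1}E_A^*(M)$. By Lemma \ref{local-Lem} we may check this after restriction
to $F=M^A$, and transfers commute with restriction.

Over $F$ the group $A$ acts by deck transformations, so stabilizers are locally
constant. The covering thus splits as
$$
  q^{-1}(F)=Y^A\sqcup Y',
$$
where $Y'$ has no fixed points. By Lemma \ref{local-Lem} we have
$S^{-1}E_A^*(Y')=0$, so $Y'$ contributes nothing to $q_!(1)$.

Let $w\in W$ lie over $F$. Since $H$ acts freely, for each $a\in A$ there is
exactly one $\gamma(a)\in H$ such that $(\alpha(a),\gamma(a))$ fixes $w$. By
uniqueness, $\gamma$ is a homomorphism. So $w$ is a fixed point in exactly one
$W_\gamma$, and the covering $Y^A\to F$ has $|H|$ sheets. The action of $A$ on
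this covering is trivial, so its transfer of $1$ comes from the non-equivariant
stable cohomotopy group $\pi^0(F_+)$. As $F$ is a finite complex,
$$
  \pi^0(F_+)\otimes\QQ=H^0(F;\QQ),
$$
and in this group the transfer of $1$ is the number of sheets. Since
$S^{-1}E_A^*(F)$ is a $\QQ$-algebra, we conclude that $q_!(1)=|H|$.
\end{proof}

\begin{thebibliography}{DMVV97}

\bibitem[AF03]{AF}
M.~Ando and C.~French, \emph{Discrete torsion for the supersingular orbifold
sigma genus}, preprint, 2003; in: Elliptic cohomology, London Math. Soc. Lecture
Note Ser. 342, Cambridge Univ. Press, 2007.

\bibitem[And95]{Ando}
M.~Ando, \emph{Isogenies of formal group laws and power operations in the
cohomology theories $E_n$}, Duke Math. J. 79 (1995), 423--485.

\bibitem[AS68]{AS}
M.~F. Atiyah and G.~B. Segal, \emph{The index of elliptic operators II}, Ann. of
Math. 87 (1968), 531--545.

\bibitem[Ban07]{Bantay}
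P.~Bantay, \emph{The orbifold transform and its applications}, arXiv:0705.2323.

\bibitem[BMMS86]{BMMS}
R.~R. Bruner, J.~P. May, J.~E. McClure and M.~Steinberger, \emph{$H_\infty$ ring
spectra and their applications}, Lecture Notes in Math. 1176, Springer, 1986.

\bibitem[Che13]{Cheng}
M.~C. Cheng, \emph{Poincar\'e duality in Morava $K$-theory for classifying spaces
of orbifolds}, arXiv:1305.2731.

\bibitem[Dey65]{Dey}
I.~M.~S. Dey, \emph{Schreier systems in free products}, Proc. Glasgow Math.
Assoc. 7 (1965), 61--79.

\bibitem[DMVV97]{DMVV}
R.~Dijkgraaf, G.~Moore, E.~Verlinde and H.~Verlinde, \emph{Elliptic genera of
symmetric products and second quantized strings}, Comm. Math. Phys. 185 (1997),
197--209.

\bibitem[Gan06]{Ganter}
N.~Ganter, \emph{Orbifold genera, product formulas and power operations}, Adv.
Math. 205 (2006), 84--133; arXiv:math/0407021.

\bibitem[Hal49]{Hall}
M.~Hall, Jr., \emph{Subgroups of finite index in free groups}, Canad. J. Math. 1
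(1949), 187--190.

\bibitem[HKR00]{HKR}
M.~J. Hopkins, N.~J. Kuhn and D.~C. Ravenel, \emph{Generalized group characters
and complex oriented cohomology theories}, J. Amer. Math. Soc. 13 (2000),
553--594.

\bibitem[Ler10]{Lerman}
E.~Lerman, \emph{Orbifolds as stacks?}, Enseign. Math. 56 (2010), 315--363.

\bibitem[LMS86]{LMS}
L.~G. Lewis, Jr., J.~P. May and M.~Steinberger, \emph{Equivariant stable
homotopy theory}, Lecture Notes in Math. 1213, Springer, 1986.

\bibitem[MRS26]{MRS}
D.~Mehrle, M.~Rose and N.~Stapleton, \emph{Partition functors and universal
exponential relations}, arXiv:2609.28368.

\bibitem[Ohm06]{Ohmoto}
T.~Ohmoto, \emph{Generating functions of orbifold Chern classes I: symmetric
products}, arXiv:math/0604583.

\bibitem[Str00]{Strickland}
N.~P. Strickland, \emph{$K(n)$-local duality for finite groups and groupoids},
Topology 39 (2000), 733--772.

\bibitem[Tam03]{Tamanoi}
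H.~Tamanoi, \emph{Generalized orbifold Euler characteristics of symmetric
orbifolds and covering spaces}, Algebr. Geom. Topol. 3 (2003), 791--856.

\bibitem[tD68]{tomDieck:power}
T.~tom Dieck, \emph{Steenrod-Operationen in Kobordismen-Theorien}, Math. Z. 107
(1968), 380--401.

\bibitem[tD71]{tomDieck:local}
T.~tom Dieck, \emph{Lokalisierung \"aquivarianter Kohomologie-Theorien}, Math. Z.
121 (1971), 253--262.

\bibitem[Woh77]{Wohlfahrt}
K.~Wohlfahrt, \emph{\"Uber einen Satz von Dey und die Modulgruppe}, Arch. Math.
29 (1977), 455--457.

\bibitem[Yan26]{Yan}
G.~Yan, \emph{Equivariant localization for $K(n)$-local Gromov-Witten invariants
with applications to Gopakumar-Vafa invariants}, arXiv:2611.30975.

\end{thebibliography}
\end{document}
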